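\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\too}{\longrightarrow}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\C}{\mathsf{C}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\title[Heisenberg gerbes without cocycles]{Heisenberg gerbes, cup products,
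and intersections of divisors without cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aldrovandi and Ramachandran showed that the Heisenberg gerbe of two torsors
represents their cup product, and that for two divisors it is equivalent to the
Gersten gerbe of their intersection. We derive each statement from one explicit
formula for a Heisenberg torsor. In the first case the torsor is a cartesian
product. In the second it is a coset in the Heisenberg group of the function field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\begin{flushright}
\itshape Sa gerbe n'\'etait point avare ni haineuse\\
\normalfont --Victor Hugo (1802--1885), \textit{Booz endormi}
\end{flushright}

\section{Introduction}

The purpose of this note is to give short, direct proofs of the main results of
Aldrovandi and Ramachandran \cite{AR}. Those results concern gerbes whose objects
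are torsors under a Heisenberg group, and in \cite{AR} the torsors are handled
through their transition functions. Two questions lead to a shorter route.

\begin{question}\label{Q1}
Can the Heisenberg torsors lifting a given pair of torsors be written down without
trivializing the pair?
\end{question}

\begin{question}\label{Q2}
The torsor of a divisor is locally a coset of the units in the multiplicative group
of the function field. Is there a similar description for an intersection of two
divisors?
\end{question}

Both answers are positive, and the theorems follow by inspecting the formulas.

\subsection*{Main results}
The three statements below are Theorems 1.4, 1.5 and 1.6 of \cite{AR}. We prove all
of them.

\begin{theorem}\label{thm:cup}
Let $A$ and $B$ be abelian sheaves on a site $\C$, for instance on a topological
space or a scheme. Let $P$ be an $A$-torsor and $Q$ a $B$-torsor.
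\begin{enumerate}
\item The law \eqref{law} defines a sheaf of groups $H_{A,B}$ and a central extension
\begin{equation}\label{heis}
0\too A\otimes B\too H_{A,B}\too A\times B\too 0,
\end{equation}
both functorial in $A$ and $B$.
\item The boundary map $H^1(A)\times H^1(B)\to H^2(A\otimes B)$ of \eqref{heis} is
the cup product.
\item The local lifts of $P\times Q$ to an $H_{A,B}$-torsor form an
$A\otimes B$-gerbe $\cG_{P,Q}$ of class $[P]\cup[Q]$.
\item This gerbe depends covariantly on $A$ and $B$, and contravariantly on $\C$.
\item If $P$ or $Q$ is trivial, so is $\cG_{P,Q}$.
\end{enumerate}
\end{theorem}

To answer Question \ref{Q1}, view $P$ as the fibre over $1$ of an extension $E$ of
$\bbZ$ by $A$. If $R$ is a lift of $Q$ to the \emph{abelian} sheaf $E\otimes B$, then
$P\times R$ is a Heisenberg torsor under
\begin{equation}\label{action}
(p,r)\cdot(a,b,t)=(p+a,\ r+p\otimes b+t).
\end{equation}
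Since the obstruction to the existence of $R$ is the cup product in Yoneda's form,
the theorem follows.

Now let $X$ be a smooth variety over a field, with function field $F_X$. Properness
will not be needed.

\begin{theorem}\label{thm:gersten}
Let $\alpha$ and $\alpha'$ be cycles of codimension two on $X$.
\begin{enumerate}
\item[(i)] The stack $\cC_\alpha$ of Definition \ref{def:gersten} is a $\cK_2$-gerbe.
\item[(ii)] Its class is the image of $\alpha$ under the Bloch--Quillen isomorphism
$CH^2(X)\cong H^2(X,\cK_2)$.
\item[(iii)] The Baer sum of $\cC_\alpha$ and $\cC_{\alpha'}$ is equivalent to
$\cC_{\alpha+\alpha'}$.
\item[(iv)] The $\cK_2$-gerbes $\cC_\alpha$ and $\cC_{\alpha'}$ are equivalent exactly
when $\alpha$ and $\alpha'$ are rationally equivalent.
\end{enumerate}
\end{theorem}

Write $\cO_D$ for the $\cO^*$-torsor of local equations of a divisor $D$. The
Heisenberg gerbe $\cG_{D,D'}$ is the pushforward of $\cG_{\cO_D,\cO_{D'}}$ along the
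symbol $\cO^*\otimes\cO^*\to\cK_2$.

\begin{theorem}\label{thm:compare}
Let $D$ and $D'$ be divisors on $X$ meeting in the codimension two cycle
$\alpha=D.D'$. There is a natural equivalence of $\cK_2$-gerbes
$\Theta\colon\cC_\alpha\to\cG_{D,D'}$. It involves no choices and commutes with flat
pullback.
\end{theorem}

The equivalence answers Question \ref{Q2}. With $\nu$ the tame symbol and $s(g)$ the
restriction of $g$ to $D$, it is
\begin{equation}\label{theta}
\Theta(u)=\bigl\{(f,g,k)\in\cO_D\times\cO_{D'}\times K_2(F_X)\ :\
u+\nu(k)=s(g)\bigr\}.
\end{equation}

The theorems and the definitions of the gerbes are due to Aldrovandi and
Ramachandran, who build on Brylinski \cite{Brylinski}. The closest precedent for our
proof of Theorem \ref{thm:cup} is the work of Poonen and Rains \cite{PR}, from which
we take the idea of comparing a Heisenberg extension with $E\otimes B$. What we add
are the functors \eqref{action} and \eqref{theta}. The first removes all \v{C}ech and
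simplicial computations from Theorem \ref{thm:cup}. The second frees Theorem
\ref{thm:compare} from cochain choices and from Grayson's theorem on products
\cite{Grayson}. The proof of Theorem \ref{thm:gersten} is the standard one in
condensed form.

Section \ref{sec:prel} lists the general facts we use, and \S\ref{sec:heis} proves
Theorem \ref{thm:cup}. Earlier proofs are compared with ours in \S\ref{sec:prior}.
Theorems \ref{thm:gersten} and \ref{thm:compare} are proved in \S\ref{sec:cycles}.

\subsection*{Notations and conventions}
For an abelian sheaf $T$ on $\C$ we put $H^i(T)=\Ext^i(\bbZ,T)$. Torsors are right
torsors, and formulas are written on local sections. Abelian sheaves, including
$\cK_2$, are written additively, except for groups of invertible functions. Varieties
are integral and carry the Zariski topology. References to \cite{AR} are to the arXiv
version of October 2015.

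\section{Preliminaries}\label{sec:prel}

\subsection{Abelian gerbes}\label{gerbes}
Let $T$ be an abelian sheaf. A \emph{$T$-gerbe} is a stack in groupoids in which
objects exist locally, any two objects are locally isomorphic, and the automorphism
sheaves are identified with $T$ compatibly with isomorphisms and restrictions. A
\emph{morphism} of $T$-gerbes is a morphism of stacks inducing the identity on $T$.
We use the following basic facts \cite[IV, \S\S2--3]{Giraud}.

Every morphism of $T$-gerbes is an equivalence. More generally, a morphism of stacks
$\cG\to\cG'$ from a $T$-gerbe to a $T'$-gerbe which induces $h\colon T\to T'$
identifies $\cG'$ with the pushforward $h_*\cG$. The Baer sum of two $T$-gerbes is
the pushforward of their product along addition. A $T$-gerbe with a global object is
trivial, that is, equivalent to the stack of $T$-torsors. Finally, equivalence classes
of $T$-gerbes correspond bijectively to elements of $H^2(T)$.

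\subsection{Gerbes of lifts}\label{lifts}
Let $0\to T\to G'\to G\to1$ be a central extension and $S$ a $G$-torsor. A
\emph{lift} of $S$ is a $G'$-torsor with an equivariant map to $S$. The local lifts
form a $T$-gerbe $\Lift(S,G')$, in which $t\in T$ acts on a lift by translation. By
definition, the boundary map $\partial\colon H^1(G)\to H^2(T)$ is
\begin{equation}\label{boundary}
\partial[S]=[\Lift(S,G')].
\end{equation}
For abelian $G'$ this is the usual connecting homomorphism
\cite[IV, 3.4.1--3.4.2]{Giraud}. A morphism of central extensions, together with an
equivariant map of the torsors $S$, induces a functor between the gerbes of lifts by
extension of the structure group. On automorphisms it is the given map of kernels.

\subsection{The cup product}\label{cup}
An $A$-torsor $P$ is the fibre over $1$ of an extension of abelian sheaves
$0\to A\to E\to\bbZ\to0$, and $[P]=\partial(1)$. This is the usual identification of
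classes of torsors with $\Ext^1(\bbZ,A)$. A local section $p$ of $P$ gives a splitting
$E=\bbZ p\oplus A$. Hence
\begin{equation}\label{abelian}
0\too A\otimes B\too E\otimes B\too B\too0
\end{equation}
is exact, and where $p$ is defined, each section of $E\otimes B$ is uniquely of the
form $p\otimes b+t$ with $b\in B$ and $t\in A\otimes B$. The connecting homomorphism
of \eqref{abelian} is
\begin{equation}\label{yoneda}
y\longmapsto[P]\cup y.
\end{equation}
This is Yoneda's definition of the product, used on arbitrary sites in
\cite[\S2.3]{PR}. In the axiomatic approach it is the defining rule
$\partial(x\cup y)=\partial x\cup y$ at $x=1$.

\section{The Heisenberg group}\label{sec:heis}

As in \cite{AR}, let $H_{A,B}$ be the sheaf $A\times B\times(A\otimes B)$ with the
multiplication of unipotent $3\times3$ matrices:
\begin{equation}\label{law}
(a,b,t)(a',b',t')=(a+a',\ b+b',\ t+t'+a\otimes b').
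\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cup}]
(1) The law is associative because $\otimes$ is biadditive. The identity is
$(0,0,0)$, and the inverse of $(a,b,t)$ is $(-a,-b,a\otimes b-t)$. The projection to
$A\times B$ is a surjective homomorphism, and its kernel $\{(0,0,t)\}$ is central.
Homomorphisms $\varphi\colon A\to A'$ and $\psi\colon B\to B'$ induce the morphism of
extensions $(\varphi,\psi,\varphi\otimes\psi)$.

(2), (3) Let $\lambda\colon R\to Q$ be a local lift of $Q$ along \eqref{abelian}.
Formula \eqref{action} defines an action of $H_{A,B}$ on $P\times R$, because
\[
p\otimes b+(p+a)\otimes b'=p\otimes(b+b')+a\otimes b'.
\]
Exactly one element $(a,b,t)$ carries $(p,r)$ to $(p',r')$, namely the one with
$a=p'-p$ and $p\otimes b+t=r'-r$. So $P\times R$ is an $H_{A,B}$-torsor, and
$\id\times\lambda$ makes it a lift of $P\times Q$. The functor
\[
\Lift(Q,E\otimes B)\too\Lift(P\times Q,H_{A,B})=\cG_{P,Q},\qquad R\longmapsto P\times R,
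\]
takes translation by $t$ to translation by $(0,0,t)$. It is therefore an equivalence
of $A\otimes B$-gerbes. Its source has class $[P]\cup[Q]$ by \eqref{boundary} and
\eqref{yoneda}. This proves (3), and (2) is the same statement by \eqref{boundary}.

(4) Given $\varphi,\psi$ as in (1) and equivariant maps $P\to P'$, $Q\to Q'$,
extension of the structure group gives a functor $\cG_{P,Q}\to\cG_{P',Q'}$ inducing
$\varphi\otimes\psi$. The inverse image $\pi^*$ along a morphism of sites preserves
finite products, tensor products and torsors. So it carries \eqref{heis} to the
extension for $\pi^*A,\pi^*B$, and lifts to lifts. This gives a morphism, hence an
equivalence, $\pi^*\cG_{P,Q}\to\cG_{\pi^*P,\pi^*Q}$. Both constructions respect
composition, through the canonical transitivity isomorphisms for extension of the
structure group and for inverse images.

(5) If $Q$ is trivial, the trivial torsor lifts it along \eqref{abelian}. If $P$ is
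trivial, \eqref{abelian} splits and every $Q$ lifts. In either case $\cG_{P,Q}$ has a
global object $P\times R$.
\end{proof}

\section{Connections to prior results}\label{sec:prior}

\subsection{The proofs of Aldrovandi--Ramachandran}
Theorem \ref{thm:cup}, which for $A=B=\mu_n$ goes back to Brylinski
\cite[\S5]{Brylinski}, is proved twice in \cite{AR}. The first proof
\cite[\S3.2]{AR} multiplies lifted transition functions. That computation is brief,
but it passes through \v{C}ech cohomology, so both the class of a gerbe and the cup
product have to be identified with their \v{C}ech representatives. The second proof
\cite[\S\S3.3--3.4]{AR} uses classifying topoi, a comparison of spectral sequences and
the Alexander--Whitney map. The proof above needs none of these tools, and it also
describes every object of $\cG_{P,Q}$.

The saving is larger for Theorem \ref{thm:compare}. The proof in \cite[\S5.6]{AR}
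first shows that the two gerbes have the same class, using the other two theorems and
the multiplicativity of the Bloch--Quillen isomorphism. It then builds $\Theta$ in
five steps, choosing a cover, cocycles, an extension of a function from a divisor, and
two trivializing cochains. General objects and functoriality are left to the reader.
Formula \eqref{theta} treats all objects and arrows at once, and the equality of
classes becomes a consequence (Corollary \ref{cor:product}). We make no attempt to
match it with a particular set of choices in \cite{AR}.

\subsection{Self cup products}
Poonen and Rains \cite[Theorem 2.5]{PR} prove, on any site, that $x\mapsto x\cup x$ is
the boundary map of a central extension of $M$ by $M\otimes M$. Taking $M=A\oplus B$
and pushing out to $A\otimes B$ yields Theorem \ref{thm:cup}(2). Their argument also
avoids cocycles. It joins their extension to the analogue of \eqref{abelian} through a
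third extension, made of two auxiliary sheaves of groups, and constructs an auxiliary
torsor in order to compare the three boundary maps. The functor $R\mapsto P\times R$
makes these intermediate objects unnecessary.

\subsection{Symbols and intersections}
The compatibility, up to sign, of products in $K$-cohomology with intersections is due
to Grayson \cite{Grayson}, following Bloch \cite{Bloch}. Adelic and \v{C}ech
treatments are given by Gorchinskiy \cite{Gorchinskiy} and Braunling \cite{Braunling}.
Lemma \ref{lem:s} below is the familiar local computation behind the case of two
divisors. Cosets in a Heisenberg group were used earlier, in an analytic setting, to
describe the regulator on $K_2$ of a curve \cite{Ramakrishnan}. Applications of
$\cG_{D,D'}$ to the Deligne pairing are in \cite{AR2}.

\section{Algebraic cycles of codimension two}\label{sec:cycles}

\subsection{The Gersten resolution}
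Let $\cK_2$ be the sheaf associated with $U\mapsto K_2(U)$, and let $K_2^\eta$ be the
constant sheaf $K_2(F_X)$. As in \cite{AR}, the definition of $\cC_\alpha$ rests on
Quillen's theorem \cite[\S7.5]{Quillen} that the sequence of sheaves
\begin{equation}\label{gersten}
0\too\cK_2\too K_2^\eta\overset{\nu}{\too}\bigoplus_{V}F_V^\times
\overset{\delta}{\too}\bigoplus_{W}\bbZ\too0
\end{equation}
is exact. Here $V$ and $W$ run over the subvarieties of codimension one and two, and
each summand is a constant sheaf on its subvariety. The map $\delta$ sends a rational
function on $V$ to its divisor, and $\nu$ is the tame symbol. Of the formula for $\nu$
we need only the case
\begin{equation}\label{tame}
\nu\{f,b\}_V=(b|_V)^{\ord_Vf}\qquad\text{when }\ord_Vb=0,
\end{equation}
which also fixes our sign convention.

Put $N=\operatorname{im}\nu=\ker\delta$. The last three nonzero terms of
\eqref{gersten} are flasque. So the composite of connecting maps
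\begin{equation}\label{BQ}
Z^2(X)=H^0\bigl(X,\textstyle\bigoplus_W\bbZ\bigr)\overset{\partial}{\too}H^1(X,N)
\overset{\partial}{\too}H^2(X,\cK_2)
\end{equation}
identifies $H^2(X,\cK_2)$ with the cokernel of $\delta$ on global sections, which is
$CH^2(X)$. This is the Bloch--Quillen isomorphism \cite[\S7, Theorem 5.19]{Quillen}.

\subsection{The Gersten gerbe}

\begin{definition}\label{def:gersten}
For $\alpha\in Z^2(X)$, consider the prestack whose objects are the local sections $u$
of $\delta^{-1}(\alpha)$, and whose arrows $u\to u'$ are the sections $m$ of
$K_2^\eta$ with $\nu(m)=u-u'$, composed by addition. The associated stack is the
Gersten gerbe $\cC_\alpha$.\footnote{Arrows are oriented as in
\cite[Corollary 2.4]{AR}. The condition $\nu(m)=u'-u$ of \cite[\S5.3]{AR} describes
the same gerbe when the tame symbol is given the opposite sign.}
\end{definition}

To define a functor from $\cC_\alpha$ to a stack, it suffices to define it on this
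prestack.

\begin{proof}[Proof of Theorem \ref{thm:gersten}]
(i) Objects exist locally because $\delta$ is surjective. They are locally isomorphic
because $\ker\delta=\operatorname{im}\nu$. Their automorphism sheaf is
$\ker\nu=\cK_2$.

(ii) The $N$-torsor $\delta^{-1}(\alpha)$ has class $\partial\alpha$. Send an object
$u$ to the trivial $K_2^\eta$-torsor, mapped to $\delta^{-1}(\alpha)$ by
$k\mapsto u+\nu(k)$, and send an arrow $m$ to translation by $m$. This is a morphism
of $\cK_2$-gerbes $\cC_\alpha\to\Lift(\delta^{-1}(\alpha),K_2^\eta)$. So
$[\cC_\alpha]=\partial\partial\alpha$ by \eqref{boundary}, as required by \eqref{BQ}.

(iii) Adding objects and arrows gives a functor
$\cC_\alpha\times\cC_{\alpha'}\to\cC_{\alpha+\alpha'}$ which induces addition on
$\cK_2$. By \S\ref{gerbes}, its target is the Baer sum.

(iv) This follows from (ii), since $H^2(X,\cK_2)$ classifies $\cK_2$-gerbes.
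\end{proof}

\subsection{The two gerbes of an intersection of divisors}
For a divisor $D=\sum n_VV$, the sections of $\cO_D$ over a nonempty open set $U$ are
the $f\in F_X^\times$ with $\dv f=D$ on $U$. Let $H^\eta$ be the constant sheaf of
groups $F_X^\times\times F_X^\times\times K_2(F_X)$, with law
\[
(f,g,k)(a,b,t)=(fa,\ gb,\ k+t+\{f,b\}).
\]
Its subgroup $H=\cO^*\times\cO^*\times\cK_2$ is the pushout of $H_{\cO^*,\cO^*}$ along
the symbol. By \S\S\ref{gerbes}--\ref{lifts}, the Heisenberg gerbe is therefore
\[
\cG_{D,D'}=\Lift(\cO_D\times\cO_{D'},H),
\]
which is its definition in \cite[\S4.4]{AR}.

Let $D$ and $D'$ meet in codimension two, that is, have no common component. They need
not be effective, reduced or smooth. A local equation $g$ of $D'$ on $U$ is then a
unit at the generic point of each component $V$ of $D$ meeting $U$. So we may restrict
it to $D$:
\[
s\colon\cO_{D'}\too\bigoplus_VF_V^\times,\qquad s(g)_V=(g|_V)^{n_V},
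\]
where $s(g)_V=1$ if $n_V=0$.

\begin{lemma}\label{lem:s}
Let $\alpha=D.D'$. For local sections $f$ of $\cO_D$, $g$ of $\cO_{D'}$ and $b$ of
$\cO^*$,
\[
\delta s(g)=\alpha,\qquad s(gb)=s(g)+\nu\{f,b\}.
\]
\end{lemma}

\begin{proof}
The cycle $\delta s(g)=\sum n_V\dv(g|_V)$ is the intersection cycle by definition
\cite[\S2.3]{Fulton}. The second identity is \eqref{tame}, since $\ord_Vf=n_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
For a local section $u$ of $\delta^{-1}(\alpha)$, let $\Theta(u)$ be the subsheaf
\eqref{theta} of $H^\eta$. It has sections locally. Indeed, local equations $f,g$
exist, and $s(g)-u$ lies in $\ker\delta=\operatorname{im}\nu$ by Lemma \ref{lem:s}.

Let $(f,g,k)$ be a section of $\Theta(u)$ and $(a,b,t)$ a section of $H^\eta$. Their
product lies in $\Theta(u)$ if and only if $a$ and $b$ are units and
\[
u+\nu(k)+\nu(t)+\nu\{f,b\}=s(gb).
\]
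By Lemma \ref{lem:s} this equation says $\nu(t)=0$. Thus $\Theta(u)$ is locally the
coset $(f,g,k)H$. So it is an $H$-torsor, and its first two coordinates make it a lift
of $\cO_D\times\cO_{D'}$.

For an arrow $m\colon u\to u'$ we have $u+\nu(k)=u'+\nu(k+m)$. Hence multiplication by
the central element $(1,1,m)$ of $H^\eta$ is a map of lifts $\Theta(u)\to\Theta(u')$.
This respects composition and restriction, and for $m\in\cK_2$ it is translation by
$m$. So $\Theta$ is a morphism of $\cK_2$-gerbes, and therefore an equivalence.

No choice entered the definition of $\Theta$. For a flat morphism $\pi\colon Y\to X$
of smooth varieties, recall that \eqref{gersten} is contravariant
\cite[\S7, Theorem 5.4]{Quillen}. If $\pi^*V=\sum e_iV_i$, the pullback of
$h\in F_V^\times$ has component $(\pi^*h)^{e_i}$ at $V_i$. Since $V_i$ has
multiplicity $e_in_V$ in $\pi^*D$, we get $\pi^*s(g)=s(\pi^*g)$. So
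$(f,g,k)\mapsto(\pi^*f,\pi^*g,\pi^*k)$ maps $\Theta(u)$ equivariantly to
$\Theta(\pi^*u)$, and identifies the latter with the pullback of the lift $\Theta(u)$.
Being defined coordinatewise, these identifications commute with the arrows $(1,1,m)$
and with composition of flat morphisms.
\end{proof}

\begin{corollary}\label{cor:product}
With the conventions \eqref{tame} and \eqref{BQ}, the image of
$[\cO_D]\cup[\cO_{D'}]$ in $H^2(X,\cK_2)$ is the Bloch--Quillen class of $D.D'$.
\end{corollary}

\begin{proof}
These are the classes of $\cG_{D,D'}$ and $\cC_{D.D'}$, by Theorems \ref{thm:cup} and
\ref{thm:gersten}. They agree by Theorem \ref{thm:compare}.
\end{proof}

\begin{example}
On $X=\Spec F[x,y]$ take $D=\dv x$ and $D'=\dv y$, so that $\alpha$ is the origin. The
function $y$ on $D$ and the function $x$ on $D'$ are objects $u$ and $u'$ of
$\cC_\alpha$, and the symbol $\{x,y\}$ is an arrow $u\to u'$. Here
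$\Theta(u)=(x,y,0)H$ and $\Theta(u')=(x,y,\{x,y\})H$.
\end{example}

\begin{remark}
The same proof applies when $D$ and $D'$ have common components, although $D.D'$ is
then a cycle only after a choice. For each common component $V$, choose an equation
$h_V$ of $D'$ at the generic point of $V$, and replace $g|_V$ by $(g/h_V)|_V$ in the
definition of $s$. The cycles $\delta s(g)$ glue to a representative $\alpha$ of the
intersection product \cite[\S2.3]{Fulton}. Any other representative has the form
$\alpha+\delta(v)$ for a global section $v$, and is obtained by replacing $s$ with
$s+v$. The two identities of Lemma \ref{lem:s} still hold, so \eqref{theta} is again
an equivalence.
\end{remark}

\end{document}
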